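\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{tm}{Theorem}
\newtheorem{lemma}[tm]{Lemma}
\newtheorem{prop}[tm]{Proposition}
\newcommand{\rem}{\medskip\noindent\textsl{REMARK:}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\zd}{\mathbb{Z}^d}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\brd}{\mathcal{B}_\Omega(R,\delta)}

\begin{document}

\begin{abstract}
We consider functions of $d$ variables with spectrum in a compact set
$\Omega$ and with a fixed fraction of their energy in a cube of volume
$R^d$. For every $\eta>0$, a sampling inequality holds with high
probability as soon as $(1+\eta)|\Omega|R^d$ independent uniform samples
are taken. This is Landau's rate, and it cannot be lowered. If $\Omega$
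has an interior point, we also determine the size of both sampling
constants for every sample size above this rate. In particular, at a fixed
density the lower constant is $\exp(-\Theta((\log R)^{1/d}))$.
\end{abstract}

\title{Relevant Sampling at the Landau Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

By a theorem of Landau~\cite{La67}, the stable sampling of functions with
spectrum in $\Omega\subseteq\rd$ requires at least $|\Omega|$ points per
unit volume. This density can be approached by carefully designed sets,
such as quasicrystals~\cite{MM10,OU08}. Independent random points behave
differently. They leave arbitrarily large holes, and therefore they do not
give a sampling inequality on all of $\rd$.

For this reason Bass and Gr\"ochenig~\cite{BG10} introduced relevant
sampling, in which both the functions and the samples are concentrated on
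a cube of volume $R^d$. They showed first that $O(R^{2d})$ random samples
suffice, and then, in~\cite{BG13}, that $O(R^d\log R^d)$ do. They expected
the second order to be optimal. Their results have been extended to
shift-invariant spaces~\cite{FX19} and to reproducing kernel
spaces~\cite{LSX21,PS21}. To our knowledge, the sample size in all results
of this type exceeds the volume by at least a logarithmic factor. The same
factor occurs for random periodic patterns~\cite{ACR23} and in the random
discretization of norms on finite-dimensional spaces, where it is known to
be necessary for certain spaces; see~\cite{DKM26,KU26}. For the qualitative
problem of uniqueness on the line see~\cite{SU97}.

In this paper we treat the whole range of sample sizes down to Landau's
rate. We ask when a sampling inequality first appears, and how its
constants depend on the number of samples.

Let $\Omega\subseteq\rd$ be a compact set of measure $|\Omega|>0$. With
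$\hat f(\xi)=\int f(x)e^{-2\pi i x\cdot\xi}\,dx$ and $C_R=[-R/2,R/2]^d$,
we write
\begin{align*}
\cB_\Omega&=\{f\in L^2(\rd):\supp\hat f\subseteq\Omega\},\\
\brd&=\Big\{f\in\cB_\Omega:\int_{C_R}|f(x)|^2\,dx\ge(1-\delta)\|f\|_2^2\Big\}.
\end{align*}
The setting of~\cite{BG13} is $\Omega=[-1/2,1/2]^d$. Throughout, $r$ is the
number of samples and $\rho=r/R^d$ is their density. Our main result is the
following.

\begin{tm}\label{main}
For every compact $\Omega$ of positive measure, every $\eta>0$ and every
$\delta\in(0,1)$ there is a constant $K$ with the following property. Let
$R\ge K$ and $0<\epsilon<1$, let $x_1,\dots,x_r$ be independent and
uniformly distributed in $C_R$, and put
$$
\ell=1+\Big(\frac1\rho\log\frac{R^d}{\epsilon}\Big)^{1/d}.
$$
If
\begin{equation}\label{eq:r}
r\ge(1+\eta)|\Omega|R^d\qquad\text{and}\qquad r\ge K\log(1/\epsilon),
\end{equation}
then, with probability at least $1-\epsilon$, all $f\in\brd$ satisfy
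\begin{equation}\label{eq:main}
\rho\,e^{-K\ell}\,\|f\|_2^2\le\sum_{j=1}^r|f(x_j)|^2
\le K\rho\,\frac{\ell^d}{\log(1+\ell)}\,\|f\|_2^2 .
\end{equation}
\end{tm}

The sample size and both bounds are sharp. Let $A$ and $B$ be the infimum
and the supremum of $\sum_j|f(x_j)|^2$ over all $f\in\brd$ with
$\|f\|_2=1$.

\begin{tm}\label{sharp}
Fix $\Omega$ and $\delta\in(0,1)$.

{\rm(i)} Let $0<\eta<1$. If $R$ is large enough, then $A=0$ for every
choice of $r\le(1-\eta)|\Omega|R^d$ points.

{\rm(ii)} Assume that $\Omega$ has an interior point. There is
$c=c(\Omega,\delta)>0$ such that, if $R\to\infty$, $r=r(R)\ge|\Omega|R^d$,
and the $x_j$ are independent and uniformly distributed in $C_R$, then with
probability tending to one
$$
A\le c^{-1}\rho\,e^{-c\ell_0}\qquad\text{and}\qquad
B\ge c\rho\,\frac{\ell_0^d}{\log(1+\ell_0)},
$$
where $\ell_0=1+(\rho^{-1}\log R^d)^{1/d}$.
\end{tm}

For comparison, \cite[Thm.~1]{BG13} assumes that $\delta$ is small and that
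$r$ is at least a certain multiple of $R^d\log(2R^d/\epsilon)$. It gives a
lower constant of order $\rho$ and the upper constant $r=\rho R^d$. In that
range $\ell$ is bounded, so both constants in \eqref{eq:main} are of order
$\rho$. The new information lies below that range. For $\epsilon=R^{-d}$ we
have $\ell_0\le\ell\le2\ell_0$. Hence, if $\Omega$ has an interior point,
the two theorems yield the following statements, each with probability
tending to one.
\begin{enumerate}
\item[(a)] The threshold for $A>0$ is $r\sim|\Omega|R^d$. For
$r=\lceil(1+\eta)|\Omega|R^d\rceil$,
$$
\log(1/A)\asymp(\log R)^{1/d}\qquad\text{and}\qquad
B\asymp\frac{\log R}{\log\log R}.
$$
If $d\ge2$, the condition number is thus $B/A=R^{o(1)}$. The bound
in~\cite{BG13}, which uses more samples, is of order $R^d$.
\item[(b)] The number of samples needed for $A\ge1$ has the exact order
$R^d\log R/(\log\log R)^d$.
\item[(c)] If $r\ge aR^d\log R$ with any fixed $a>0$, then
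$A\asymp B\asymp\rho$. If $r=o(R^d\log R)$, then $A=o(\rho)$. So the
expectation of Bass and Gr\"ochenig is correct when the lower constant is
required to be proportional to $\rho$.
\end{enumerate}
Unlike~\cite{BG13}, we do not obtain useful numerical constants. The value
of $K$ that comes from our proof is very large.

The matrix Bernstein inequality used in~\cite{BG13} gives no information at
bounded density. We replace it with a counting argument, which works as
soon as the number of points exceeds the dimension by a factor larger than
one. Its conclusion is weak: a function that is small at the samples in a
set $U$, and small outside $U$, is small on a fixed fraction of $U$. The
main idea is to take for $U$ a suitable superlevel set of a localized copy
of the function itself. There the weak conclusion contradicts the Remez
inequality.

Section~2 contains the counting argument. In Section~3 we carry out the
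level set argument and prove Theorem~\ref{main}, and in Section~4 we prove
Theorem~\ref{sharp}. The required form of the Remez inequality is derived
in the appendix.

\section{Finite-Dimensional Subspaces and Slight Oversampling}

We write $\cB=\cB_{[-1/2,1/2]^d}$. Cubes are closed and have sides parallel
to the axes, and a maximum over the empty set is $0$. By Fourier inversion
and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:bern}
\|(v\cdot\nabla)^nF\|_\infty\le(\pi d\|v\|_\infty)^n\|F\|_2
\qquad(F\in\cB,\ v\in\rd,\ n\ge0).
\end{equation}
In particular $\|F\|_\infty\le\|F\|_2$.

\medskip
\textbf{Localization Operators.}
Let $\Sigma,U\subseteq\rd$ be compact sets of positive measure, and let
$Q_\Sigma$ be the orthogonal projection onto $\cB_\Sigma$. The operator
$T_UF=Q_\Sigma(\chi_UF)$ on $\cB_\Sigma$ satisfies
$\langle T_UF,F\rangle=\int_U|F|^2$. It is of trace class, and
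\begin{equation}\label{eq:trace}
\tr T_U=|\Sigma||U|,\qquad
\tr T_U^2=\int_U\int_U|\widehat{\chi_\Sigma}(x-y)|^2\,dx\,dy;
\end{equation}
see~\cite{La67}. Let $(\phi_n)$ be an orthonormal basis of $\cB_\Sigma$
consisting of eigenfunctions of $T_U$, with eigenvalues
$\lambda_n\in[0,1]$.

Fix $\tau\in(0,1/2]$. Let $\cP_U$ be the span of the $\phi_n$ with
$\lambda_n\ge1-\tau$, and let $E_U$ be the orthogonal projection onto
$\cP_U$. By \eqref{eq:trace},
\begin{equation}\label{eq:dim}
\dim\cP_U\le\frac{|\Sigma||U|}{1-\tau}.
\end{equation}
As in \cite[Lemma~5]{BG13}, every $F=\sum c_n\phi_n\in\cB_\Sigma$ satisfies
\begin{equation}\label{eq:dist}
\|F\|_{L^2(U^c)}^2=\sum_n(1-\lambda_n)|c_n|^2\ge\tau\|F-E_UF\|_2^2 .
\end{equation}

Put $\gamma=(2e)^{-1/\tau}$. We say that $U$ is \emph{good} for a finite
set $X\subseteq\rd$ if there is a measurable set $Z\subseteq U$ with
$|Z|>\gamma|U|$ such that
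\begin{equation}\label{eq:good}
\sup_Z|F|\le(2|U|+1)\Big(\max_{X\cap U}|F|+\tau^{-1/2}\|F\|_{L^2(U^c)}\Big)
\end{equation}
for all $F\in\cB_\Sigma$.

\begin{prop}\label{goodprop}
Let $\Sigma\subseteq[-1/2,1/2]^d$ and $U\subseteq C_R$. Let $x_1,\dots,x_r$
be independent and uniformly distributed in $C_R$, and assume that
$|\Sigma|\le(1-\tau)^3\rho$. Then $U$ is good for $\{x_1,\dots,x_r\}$ with
probability at least $1-2\exp(-\tau^2\rho|U|/2)$.
\end{prop}

\noindent\emph{Proof.}
We begin with a statement about arbitrary finite-dimensional spaces, which
will then be applied to $\cP_U$.

\begin{lemma}\label{compress}
Let $V$ be an $N$-dimensional space of continuous functions on $U$, and let
$y_1,\dots,y_n$, $n\ge N$, be independent and uniformly distributed in $U$.
With probability at least $1-2^n\gamma^{n-N}$ there is a closed set
$Z\subseteq U$ with $|Z|>\gamma|U|$ such that
$$
\sup_Z|p|\le N\max_{1\le j\le n}|p(y_j)|\qquad\text{for all }p\in V.
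$$
\end{lemma}

\begin{proof}
Let $e_y\in V^*$ be evaluation at $y$. For $I\subseteq\{1,\dots,n\}$ with
$\#I\le N$ define the closed set
$$
Z_I=\Big\{y\in U:\ e_y=\sum_{i\in I}a_ie_{y_i}\text{ for some }
a_i\in\mathbb{C}\text{ with }|a_i|\le1\Big\}.
$$
The asserted inequality holds on every $Z_I$, so we only have to find one
of large measure.

At least one of the sets $Z_I$ contains all of $y_1,\dots,y_n$. Indeed, let
$W$ be the span of $e_{y_1},\dots,e_{y_n}$. If $W=\{0\}$, take
$I=\emptyset$. Otherwise choose $\dim W$ of these vectors so that their
determinant with respect to a fixed basis of $W$ has the largest possible
modulus. By Cramer's rule, every $e_{y_j}$ is a combination of the chosen
vectors with coefficients of modulus at most one.

Now fix $I$. The set $Z_I$ depends only on the $y_i$ with $i\in I$.
Conditioning on these points, we get
$$
\bP\big(|Z_I|\le\gamma|U|\text{ and }y_j\in Z_I\text{ for all }j\notin I\big)
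\le\gamma^{n-\#I}\le\gamma^{n-N}.
$$
There are at most $2^n$ sets $I$, and the lemma follows.
\end{proof}

\begin{proof}[End of the proof of Proposition~\ref{goodprop}]
The number $n$ of samples in $U$ is binomial with mean $\rho|U|$. By
Chernoff's inequality, $n\ge(1-\tau)\rho|U|$ outside an event of
probability at most $\exp(-\tau^2\rho|U|/2)$. We condition on the set of
indices $j$ with $x_j\in U$ and assume that $n$ satisfies this bound. The
corresponding points are then independent and uniformly distributed in $U$.

Let $N=\dim\cP_U$. By \eqref{eq:dim} we have $N\le2|U|$ and
$N\le(1-\tau)^2\rho|U|\le(1-\tau)n$. Thus the exceptional probability in
Lemma~\ref{compress}, for $V=\cP_U$, is at most
$$
2^n\gamma^{\tau n}=e^{-n}\le\exp(-\tau^2\rho|U|/2).
$$
Let $Z$ be the set given by that lemma, let $F\in\cB_\Sigma$, and put
$\Delta=\tau^{-1/2}\|F\|_{L^2(U^c)}$. By \eqref{eq:bern} and
\eqref{eq:dist}, $\|F-E_UF\|_\infty\le\Delta$. Hence
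$$
\sup_Z|F|\le N\max_{x_j\in U}|E_UF(x_j)|+\Delta
\le N\Big(\max_{x_j\in U}|F(x_j)|+\Delta\Big)+\Delta,
$$
which implies \eqref{eq:good}.
\end{proof}

Lemma~\ref{compress} combines the classical selection of points by a
maximal determinant, due to Fekete and Auerbach, with the sample
compression bound of Littlestone and Warmuth; see~\cite{FW95}. A related
combination of a VC-dimension bound with the Remez inequality was used by
de Dios Pont, Greilhuber, Liehr and Taylor~\cite{DGLT26} to construct
norming sets for spaces of polynomials. What matters for us is that $n/N$
may be arbitrarily close to one, at the price of a small $\gamma$.

\section{From Sets of Positive Measure to Relevant Sampling}

Fix $\Omega$ and $\eta$, and put $\rho_0=(1+\eta)|\Omega|$. For the lemmas
of this section we assume that $\Omega\subseteq[-1/4,1/4]^d$. This
restriction will be removed by a dilation. Since $\Omega$ is compact,
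$|\Omega+[-w,w]^d|\to|\Omega|$ as $w\to0$. We can therefore fix
$w\in(0,1/8]$ and $\tau\in(0,1/2]$ such that, with
$$
\Omega'=\Omega+[-w,w]^d,\qquad
\Sigma=\Omega+[-2w,2w]^d\subseteq[-1/2,1/2]^d,
$$
we have $|\Sigma|\le(1-\tau)^3\rho_0$. The word ``good'' refers to this
$\Sigma$ and this $\tau$. We also define $\sigma\in(0,1/2)$ by
\begin{equation}\label{eq:sigma}
\frac{w}{32\pi}\log\frac1{2\sigma}=\frac{\pi d}2+1 .
\end{equation}

We need two analytic tools. The first is a standard window. For $h\ge1/w$
let
$$
G_h(y)=\prod_{i=1}^d\frac{\sin(ey_i/h)}{ey_i/h},\qquad
g_h=G_h^{\lceil wh\rceil}.
$$
Since $\lceil wh\rceil e/(2\pi h)\le we/\pi<w$, both functions have
spectrum in $[-w,w]^d$. They are bounded by $1$ and equal to $1$ at the
origin, and
\begin{equation}\label{eq:window}
|G_h(y)|\le e^{-1},\qquad|g_h(y)|\le e^{-wh}
\qquad\text{if }\|y\|_\infty\ge h .
\end{equation}

The second tool is an estimate of Remez type, proved in the appendix.

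\begin{lemma}\label{remez}
For $b,\beta\in(0,1)$ there is $\theta=\theta(b,\beta)\in(0,1)$, depending
also on $d$, with the following property. Let $s\ge3/b$ and $t\in[0,1]$,
let $J$ be a cube of side at most $\theta s$, and let $F\in\cB$ satisfy
$\|F\|_2\le1$ and $\max_J|F|\ge e^{-ts}$. Then
$$
\big|\{y\in J:|F(y)|\le e^{-(t+b)s}\}\big|\le\beta|J| .
$$
\end{lemma}

Given $k\in\bN$, we divide a cube $D$ into $k^d$ congruent cubes, called
its \emph{cells}. We say that a finite set $X$ is \emph{$k$-regular} on $D$
if every nonempty union of cells is good for $X$. For $x\in D$, let $h(x)$
be the distance from $x$ to $\partial D$ in the maximum norm. The next
lemma is the central step of the proof.

\begin{lemma}\label{interior}
There are $k\in\bN$ and $L_0$, depending only on $d,w,\tau$, with the
following property. Let $X$ be $k$-regular on a cube $D$ of side
$L\ge L_0$. If $f\in\cB_{\Omega'}$ satisfies
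\begin{equation}\label{eq:small}
\|f\|_2\le1\qquad\text{and}\qquad\max_{X\cap D}|f|\le e^{-L},
\end{equation}
then $|f(x)|\le e^{-wh(x)/4}$ for all $x\in D$ with $h(x)\ge\sigma L$.
\end{lemma}

\begin{proof}
We choose the constants in the following order. Let
$\theta_1=\theta(1/4,1/2)$ and $c_0=\frac12(\theta_1w\sigma)^d$. Choose
$m\in\bN$ with $(1-\gamma/2)^m<c_0$. Let $b=1/(8m)$ and
$\theta_2=\theta(b,\gamma/2)$, and choose $k\ge1/(\theta_2w\sigma)$.
Finally, take $L_0\ge3/(bw\sigma)$ so large that
\begin{equation}\label{eq:L0}
(2L^d+1)\big(1+\tau^{-1/2}(L^{d/2}+1)\big)\le e^{bw\sigma L}
\qquad\text{for }L\ge L_0 .
\end{equation}

Suppose that the conclusion fails at $x$. Put $h=h(x)$ and $s=wh$, so that
$3/b\le w\sigma L\le s\le L$. The function $F=f\,g_h(\cdot-x)$ belongs to
$\cB_\Sigma$. By \eqref{eq:window} and \eqref{eq:small},
\begin{equation}\label{eq:F}
\|F\|_2\le1,\quad|F(x)|>e^{-s/4},\quad
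\|F\|_{L^2(D^c)}\le e^{-s},\quad\max_{X\cap D}|F|\le e^{-s}.
\end{equation}
For $0\le i\le m$ let $t_i=1/2+2ib\in[1/2,3/4]$, and let $U_i$ be the union
of those cells $J$ for which $\max_J|F|\ge e^{-t_is}$. Then
$U_0\subseteq U_1\subseteq\dots\subseteq U_m\subseteq D$.

(i) \emph{The set $U_0$ is large.} The cube with center $x$ and side
$\theta_1s$ lies in $D$. We apply Lemma~\ref{remez} to it with $t=1/4$ and
the parameters $(1/4,1/2)$. It shows that $|F|>e^{-s/2}$ on at least half
of this cube. Hence
$$
|U_0|\ge\tfrac12(\theta_1s)^d\ge c_0L^d .
$$

(ii) \emph{Choice of a level.} There is an index $1\le i\le m$ with
\begin{equation}\label{eq:pigeon}
|U_i\setminus U_{i-1}|\le\frac\gamma2|U_i| .
\end{equation}
Otherwise $|U_0|\le(1-\gamma/2)^m|U_m|<c_0L^d$, contrary to (i). We fix
such an $i$.

(iii) \emph{$F$ is small on a part of $U_i$.} On $D\setminus U_i$ we have
$|F|<e^{-t_is}$. Together with \eqref{eq:F} this gives
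$\|F\|_{L^2(U_i^c)}\le(L^{d/2}+1)e^{-t_is}$. Since $U_i$ is good,
\eqref{eq:good}, \eqref{eq:F} and \eqref{eq:L0} yield a set
$Z\subseteq U_i$ with $|Z|>\gamma|U_i|$ and
$$
\sup_Z|F|\le e^{bs}e^{-t_is}=e^{-(t_{i-1}+b)s}.
$$

(iv) \emph{The contradiction.} Each cell $J$ of $U_{i-1}$ has side
$L/k\le\theta_2s$ and satisfies $\max_J|F|\ge e^{-t_{i-1}s}$. By
Lemma~\ref{remez}, $|Z\cap J|\le\frac\gamma2|J|$. We sum over these cells
and use \eqref{eq:pigeon}:
$$
|Z|\le\frac\gamma2|U_{i-1}|+|U_i\setminus U_{i-1}|\le\gamma|U_i| .
$$
This contradicts (iii).
\end{proof}

There are no samples outside $C_R$, so we need an estimate that holds up to
the boundary of $D$. It follows from the fact that the exponent in
Lemma~\ref{interior} grows linearly with $h(x)$. From now on $k$ and $L_0$
are the constants of that lemma.

\begin{lemma}\label{boundary}
If $X$ is $k$-regular on a cube $D$ of side $L\ge L_0$, then
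$$
\max_D|f|\le\max\Big\{e^L\max_{X\cap D}|f|,\ e^{-\sigma L}\|f\|_2\Big\}
\qquad\text{for all }f\in\cB_{\Omega'} .
$$
\end{lemma}

\begin{proof}
After dividing $f\ne0$ by $\max\{\|f\|_2,e^L\max_{X\cap D}|f|\}$, it
suffices to show that \eqref{eq:small} implies $|f(x)|\le e^{-\sigma L}$
for every $x\in D$. We may assume that $f(x)\ne0$.

Let $x_D$ be the center of $D$, let $v=(x_D-x)/L$, and put
$\varphi(z)=f(x+zv)$. Since $\|v\|_\infty\le1/2$, Fourier inversion shows
that $\varphi$ is entire and that $|\varphi(z)|\le e^{\pi d|\im z|/2}$. For
nonreal $z$, such a function satisfies the Poisson inequality
\cite[Ch.~6]{Bo54}
\begin{equation}\label{eq:poisson}
\log|\varphi(z)|\le\frac{\pi d}2|\im z|
+\frac{|\im z|}\pi\int_\bR\frac{\log|\varphi(u)|}{|u-z|^2}\,du .
\end{equation}
The integrand is nonpositive. For $0\le u\le L$ we have
$x+uv-x_D=(1-u/L)(x-x_D)$, and hence $h(x+uv)\ge u/2$. By
Lemma~\ref{interior},
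$$
\log|\varphi(u)|\le-wu/8\qquad\text{for }2\sigma L\le u\le L .
$$
If $|z|=2\sigma L$, then $|u-z|\le2u$ on this interval. So the integral in
\eqref{eq:poisson} is at most $-\frac w{32}\log\frac1{2\sigma}$, and
\eqref{eq:sigma} gives $\log|\varphi(z)|\le-|\im z|$. As $\log|\varphi|$ is
subharmonic, averaging over the circle $|z|=2\sigma L$ yields
$$
\log|f(x)|=\log|\varphi(0)|\le-\frac2\pi\cdot2\sigma L\le-\sigma L .
\qedhere
$$
\end{proof}

We now put Proposition~\ref{goodprop} and Lemma~\ref{boundary} together.
The resulting inequality contains a free scale $L$ and holds on the whole
space $\cB_\Omega$.

\begin{tm}\label{scale}
Let $\Omega$ be any compact set of positive measure and let $\eta>0$. There
are $c_1,K_1>0$, depending only on $\Omega$ and $\eta$, with the following
property. Let $K_1\le L\le R$ and $r\ge(1+\eta)|\Omega|R^d$, and let
$x_1,\dots,x_r$ be independent and uniformly distributed in $C_R$. Then
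\begin{equation}\label{eq:scale}
\int_{C_R}|f|^2\le\frac{e^{K_1L}}\rho\sum_{j=1}^r|f(x_j)|^2
+e^{-c_1L}\|f\|_2^2\qquad\text{for all }f\in\cB_\Omega
\end{equation}
with probability at least $1-(R/L)^d\exp(-c_1\rho L^d)$.
\end{tm}

\begin{proof}
Replacing $f$ by $f(\cdot/a)$ and $x_j$ by $ax_j$ changes
$(\Omega,R,L,\rho)$ into $(\Omega/a,aR,aL,\rho/a^d)$. It multiplies each of
$\int_{C_R}|f|^2$, $\rho^{-1}\sum|f(x_j)|^2$ and $\|f\|_2^2$ by $a^d$. So,
at the cost of changing $c_1$ and $K_1$, we may assume that
$\Omega\subseteq[-1/4,1/4]^d$. In what follows $L$ is larger than a
constant depending on $\Omega$ and $\eta$.

Divide $C_R$ into $\lfloor R/L\rfloor^d$ congruent cubes $D$, with centers
$x_D$ and side $M\in[L,2L]$. Let $r_0=\lceil\rho_0R^d\rceil$. Then
$r_0\le r$ and $r_0\le2\rho_0R^d$. From the sequence $x_1,\dots,x_r$ we
form
$$
q=\lfloor r/r_0\rfloor\ge\frac{\rho}{4\rho_0}
$$
disjoint blocks of $r_0$ consecutive points.

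Fix a cube $D$. It has fewer than $2^{k^d}$ nonempty unions of cells, each
of measure at least $(L/k)^d$. Each block has density at least $\rho_0$. By
Proposition~\ref{goodprop}, a given block fails to be $k$-regular on $D$
with probability at most
$$
2^{k^d+1}\exp\big(-\tau^2\rho_0(L/k)^d/2\big)\le\tfrac14e^{-c_2L^d},
\qquad c_2=\frac{\tau^2\rho_0}{4k^d}.
$$
The blocks are independent. Thus the probability that at least $q/2$ of
them fail on $D$ is at most
$$
2^q\big(\tfrac14e^{-c_2L^d}\big)^{q/2}
\le\exp\Big(-\frac{c_2}{8\rho_0}\,\rho L^d\Big).
$$
If $c_1\le c_2/(8\rho_0)$, then with the probability stated in the theorem
every cube $D$ has at least $q/2$ blocks that are $k$-regular on it. Assume
that this is the case. We square the inequality of Lemma~\ref{boundary} and
average over those blocks. For every $D$ and every $F\in\cB_{\Omega'}$ this
gives
\begin{equation}\label{eq:local}
\max_D|F|^2\le\frac2q\,e^{2M}\sum_{j=1}^r|F(x_j)|^2+e^{-2\sigma M}\|F\|_2^2 .
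\end{equation}

Fix a Schwartz function $\psi$ with compact spectrum and with $|\psi|\ge1$
on $C_1$, and let $H=\sup_x\sum_{n\in\zd}|\psi(x-n)|^2<\infty$. The
functions $\psi_D(x)=\psi((x-x_D)/M)$ satisfy $|\psi_D|\ge1$ on $D$ and
$\sum_D|\psi_D|^2\le H$. For large $L$ their spectrum lies in $[-w,w]^d$.
Given $f\in\cB_\Omega$, we may therefore apply \eqref{eq:local} to
$F=f\psi_D$. Summing over $D$, we obtain
\begin{align*}
\int_{C_R}|f|^2&\le M^d\sum_D\max_D|f\psi_D|^2\\
&\le H(2L)^d\Big(\frac{8\rho_0}\rho\,e^{4L}\sum_{j=1}^r|f(x_j)|^2
+e^{-2\sigma L}\|f\|_2^2\Big).
\end{align*}
For large $L$ this implies \eqref{eq:scale}, provided that $K_1\ge5$ and
$c_1\le\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose $K_2\ge\max(K_1,2)$ with $c_1K_2^d\ge1$ and
$e^{-c_1K_2}\le(1-\delta)/2$, and put $L=K_2\ell$. By \eqref{eq:r},
$$
\ell\le1+\big(|\Omega|^{-1}\log R^d\big)^{1/d}+K^{-1/d}R .
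$$
So $L\le R$ for all $R\ge K$, if $K$ is large enough. Since
$c_1\rho L^d\ge\log(R^d/\epsilon)$, the exceptional probability in
Theorem~\ref{scale} is at most $\epsilon/L^d\le\epsilon/2$. For $f\in\brd$,
inequality \eqref{eq:scale} gives
$$
\sum_{j=1}^r|f(x_j)|^2\ge\frac{1-\delta}2\,\rho\,e^{-K_1K_2\ell}\|f\|_2^2 .
$$
As $\ell\ge1$, this is the lower bound in \eqref{eq:main} for large $K$.

For the upper bound we use the covering index
$N_0=\max_{n\in\zd}\#\{j:x_j\in n+C_1\}$, as in~\cite{BG13}. Let $\Phi$ be
a Schwartz function with $\hat\Phi=1$ on $\Omega$. If $f\in\cB_\Omega$,
then $f=f*\Phi$, and hence
$|f(x_j)|^2\le\|\Phi\|_1\int|f(y)|^2|\Phi(x_j-y)|\,dy$. Summation gives the
Plancherel--P\'olya inequality $\sum_j|f(x_j)|^2\le\kappa N_0\|f\|_2^2$,
with $\kappa=\kappa(\Omega)$.

At most $(R+2)^d$ of the cubes $n+C_1$ meet $C_R$, and the number of
samples in each is binomial with mean at most $\rho$. By Chernoff's
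inequality (compare \cite[Lemma~8]{BG13}),
$$
\bP(N_0>u\rho)\le(R+2)^d\exp\big(-\rho u\log(u/e)\big)\qquad(u\ge e).
$$
Take $u=6\ell^d/\log(1+\ell)$. Since $\log(1+\ell)\le\ell/\sqrt{1+\ell}$,
we have $u\ge6\sqrt{1+\ell}$. Consequently
$\rho u\log(u/e)\ge3\rho\ell^d\ge3\log(R^d/\epsilon)$, and the last
probability is at most $(R+2)^dR^{-3d}\epsilon^3\le\epsilon/2$. Thus, for
every $r\ge1$ and $R\ge2$, with probability at least $1-\epsilon/2$,
\begin{equation}\label{eq:upper}
\sum_{j=1}^r|f(x_j)|^2\le6\kappa\rho\,\frac{\ell^d}{\log(1+\ell)}\,\|f\|_2^2
\qquad\text{for all }f\in\cB_\Omega .
\end{equation}
This completes the proof.
\end{proof}

\rem\ Because \eqref{eq:scale} holds on a linear space, it also gives a
reconstruction. Suppose that $f\in\cB_\Omega$ and that the data $y_j$
satisfy $\sum|y_j-f(x_j)|^2\le\nu^2$. Let $\tilde f$ be the element of
smallest norm in $\cB_\Omega$ with $\sum|y_j-\tilde f(x_j)|^2\le\nu^2$.
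Then $\|\tilde f\|_2\le\|f\|_2$, and \eqref{eq:scale} applied to
$f-\tilde f$ gives
$$
\int_{C_R}|f-\tilde f|^2\le4e^{K_1L}\nu^2/\rho+4e^{-c_1L}\|f\|_2^2 .
$$
For exact data we may take $L=R$. Hence, with probability at least
$1-e^{-c_1r}$, a set of $r\ge(1+\eta)|\Omega|R^d$ random samples determines
every $f\in\cB_\Omega$ on all of $C_R$ up to an $L^2$-error
$2e^{-c_1R/2}\|f\|_2$. No concentration assumption is needed.

\section{Optimality of the Sample Size and of the Constants}

Part (i) of Theorem~\ref{sharp} follows from Landau's eigenvalue
count~\cite{La67}. Part (ii) quantifies the obstruction by holes that was
pointed out in~\cite{BG10}. The same length scale $(\log R)^{1/d}$ is
familiar from Lifshitz tails and Poisson obstacles~\cite{Sz98}. We use a
standard second moment bound.

\begin{lemma}\label{second}
Let $D_1,\dots,D_m\subseteq C_R$ be congruent cubes with disjoint
interiors, and let $n_i$ be the number of samples in $D_i$. Consider either
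the events $\{n_i\ge n\}$, for a fixed $n$, or the events $\{n_i=0\}$. If
each has probability $p>0$, then at least one of them occurs with
probability at least $1-1/(mp)$.
\end{lemma}

\begin{proof}
Given $n_1$, the variable $n_2$ is binomial with $r-n_1$ trials and a fixed
success probability. So $\bP(n_2\ge n\mid n_1)$ is a nonincreasing function
of $n_1$, whereas the indicator of $\{n_1\ge n\}$ is nondecreasing. It
follows that the events $\{n_i\ge n\}$ have pairwise nonpositive
covariances. Taking $n=1$ and complements, we get the same for the events
$\{n_i=0\}$. The number of events that occur thus has mean $mp$ and
variance at most $mp$. Now apply Chebyshev's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
(i) Let $\lambda_n$ be the eigenvalues of $T_{C_R}$ on $\cB_\Omega$. By
\eqref{eq:trace} and dominated convergence,
$$
\sum_n\lambda_n^2=\int|\widehat{\chi_\Omega}(u)|^2\,|C_R\cap(C_R+u)|\,du
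=|\Omega|R^d-o(R^d).
$$
Hence $\sum\lambda_n(1-\lambda_n)=o(R^d)$, and
$$
\#\{n:\lambda_n\ge1-\delta\}\ge\sum_n\lambda_n
-\frac1\delta\sum_n\lambda_n(1-\lambda_n)=|\Omega|R^d-o(R^d).
$$
For large $R$ the corresponding eigenfunctions span a space of dimension
greater than $r$. This space is contained in $\brd$, and it contains a
nonzero function that vanishes at all $x_j$.

(ii) Fix $f_0\in\cB_\Omega$ with $\|f_0\|_2=1$ and $f_0(0)\ne0$, and choose
$a,h_0>0$ such that $|f_0|^2\ge a$ on $C_{h_0}$. For large $R$, all
translates $f_0(\cdot-y)$ with $y\in C_{R/2}$ belong to $\brd$. Let
$\ell_*\ge2$ be a large constant depending on $\Omega$ and $\delta$. The
events below have probability tending to one as $R\to\infty$, uniformly in
$r$.

Suppose first that $\ell_0\le\ell_*$. Then $\rho\ge\ell_*^{-d}\log R^d$.
The sum $\sum_j|f_0(x_j)|^2$ has mean $(1-o(1))\rho$ and variance at most
$\rho\|f_0\|_4^4$. By Chebyshev's inequality it lies between $\rho/2$ and
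$2\rho$. So $A\le2\rho$ and $B\ge\rho/2$, which is the assertion for
bounded $\ell_0$. From now on let $\ell_0>\ell_*$. Note that
$\ell_0^d=O(\log R)$, because $\rho\ge|\Omega|$.

\emph{Holes.} Define $h$ by $\rho(2h)^d=\frac14\log R^d$, so that
$\ell_0/16\le h\le\ell_0$. For large $R$, the cube $C_R$ contains at least
$R^{3d/4}$ cubes of side $2h$ with disjoint interiors. Each of them is free
of samples with probability
$$
\big(1-(2h/R)^d\big)^r\ge e^{-2\rho(2h)^d}=R^{-d/2}.
$$
By Lemma~\ref{second} there is such an empty cube $D$. Let $y$ be its
center.

Choose $\xi_0$ and $w>0$ with $\xi_0+[-w,w]^d\subseteq\Omega$, and form the
windows of Section~3 with this $w$. We have $h\ge1/w$ if $\ell_*$ is large.
The functions
$$
f(x)=e^{2\pi i\xi_0\cdot x}g_h(x-y),\qquad
f_1(x)=e^{2\pi i\xi_0\cdot x}G_h(x-y)
$$
belong to $\cB_\Omega$. We have $\|f_1\|_2^2=(\pi h/e)^d$ and
$1=|f(y)|^2\le|\Omega|\|f\|_2^2$. By \eqref{eq:window},
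$|f|\le e^{1-wh}|f_1|$ outside $D$. Therefore
$$
\int_{D^c}|f|^2\le e^{2-2wh}(\pi h/e)^d|\Omega|\,\|f\|_2^2
\le\delta\|f\|_2^2
$$
if $\ell_*$ is large, and so $f\in\brd$. All samples lie outside $D$. We
apply \eqref{eq:upper} to $f_1$ with $\epsilon=R^{-d}$, for which
$\ell\le2\ell_0$, and obtain
$$
A\le|\Omega|\,e^{2-2wh}\sum_{j=1}^r|f_1(x_j)|^2
\le K_3\,\rho\,\ell_0^{2d}e^{-w\ell_0/8}
$$
with $K_3=K_3(\Omega)$. This implies the bound for $A$.

\emph{Clusters.} Put
$$
\mu=\rho h_0^d,\qquad
\Lambda=\frac{\log R^d}\mu=\Big(\frac{\ell_0-1}{h_0}\Big)^d,\qquad
n=\Big\lfloor\frac{\log R^d}{4\log\Lambda}\Big\rfloor .
$$
If $\ell_*$ is large, then $\Lambda\ge8$. Since $\Lambda=O(\log R)$, for
large $R$ we have $\log R^d/(8\log\Lambda)\le n\le\mu\Lambda\le r$. A given
cube of side $h_0$ in $C_R$ contains at least $n$ samples with probability
at least
$$
\binom rn\Big(\frac\mu r\Big)^n\Big(1-\frac\mu r\Big)^r
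\ge\Big(\frac\mu n\Big)^ne^{-2\mu}\ge\Lambda^{-n}e^{-2\mu}\ge R^{-d/2}.
$$
There are at least $R^{3d/4}$ such cubes with disjoint interiors in
$C_{R/2}$. By Lemma~\ref{second}, one of them contains at least $n$
samples. Translating $f_0$ to its center, we get
$$
B\ge an\ge\frac{a\rho(\ell_0-1)^d}{8\log\Lambda}
\ge c\rho\,\frac{\ell_0^d}{\log(1+\ell_0)} .\qedhere
$$
\end{proof}

\appendix

\section{The Remez inequality}

It remains to prove Lemma~\ref{remez}. The use of Remez inequalities for
band-limited functions is well established; see in particular
Kovrijkine~\cite{Ko01}. The version we need follows from Taylor's formula
and the following result~\cite{BrG73}.

\begin{tm}[Brudnyi--Ganzburg]\label{brg}
Let $J\subseteq\rd$ be a convex body and let $E\subseteq J$ be measurable
with $|E|>0$. Every polynomial $P$ of total degree at most $n$ satisfies
$$
\max_J|P|\le\Big(\frac{4d|J|}{|E|}\Big)^n\sup_E|P| .
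$$
\end{tm}

The theorem is usually stated for real polynomials. The complex case
follows by applying it to $\operatorname{Re}(\zeta P)$ with $|\zeta|=1$.

\begin{proof}[Proof of Lemma~\ref{remez}]
Put
$$
\alpha=\frac b{2\log(4d/\beta)},\qquad
\theta=\frac{\alpha\,e^{-2/\alpha}}{e\pi d},\qquad n=\lceil\alpha s\rceil .
$$
Let $P$ be the Taylor polynomial of $F$ of degree $n-1\le\alpha s$ at the
center of $J$. By \eqref{eq:bern} and $n!\ge(n/e)^n$,
$$
\max_J|F-P|\le\frac{(\pi d\theta s)^n}{n!}
\le\Big(\frac{e\pi d\theta}\alpha\Big)^n=e^{-2n/\alpha}\le e^{-2s}.
$$
Let $E=\{y\in J:|F(y)|\le e^{-(t+b)s}\}$, and suppose that $|E|>\beta|J|$.
Since $t+b\le2$, we have $\sup_E|P|\le2e^{-(t+b)s}$. Theorem~\ref{brg} and
$(4d/\beta)^{\alpha s}=e^{bs/2}$ now give
$$
e^{-ts}\le\max_J|F|\le2e^{bs/2}e^{-(t+b)s}+e^{-2s}\le3e^{-bs/2}e^{-ts}.
$$
This is impossible, because $bs\ge3$ and $e^{3/2}>3$.
\end{proof}

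\begin{thebibliography}{99}

\bibitem{ACR23} J.~Antezana, D.~Carbajal, and J.~L. Romero.
Random periodic sampling patterns for shift-invariant spaces.
arXiv:2305.15261, 2023.

\bibitem{BG10} R.~F. Bass and K.~Gr\"ochenig.
Random sampling of bandlimited functions.
\emph{Israel J. Math.}, 177:1--28, 2010.

\bibitem{BG13} R.~F. Bass and K.~Gr\"ochenig.
Relevant sampling of band-limited functions.
\emph{Illinois J. Math.}, 57(1):43--58, 2013.

\bibitem{Bo54} R.~P. Boas.
\emph{Entire Functions}. Academic Press, New York, 1954.

\bibitem{BrG73} Yu.~A. Brudnyi and M.~I. Ganzburg.
On an extremal problem for polynomials in $n$ variables.
\emph{Math. USSR-Izv.}, 7:345--356, 1973.

\bibitem{DKM26} F.~Dai, E.~Kosov, and N.~Murasko.
Empirical approximation of $L_p$ norms. arXiv:2606.00347, 2026.

\bibitem{DGLT26} J.~de Dios Pont, J.~Greilhuber, L.~Liehr, and M.~A. Taylor.
Phase retrieval from a uniformly discrete point set.
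arXiv:2609.28341, 2026.

\bibitem{FW95} S.~Floyd and M.~Warmuth.
Sample compression, learnability, and the Vapnik--Chervonenkis dimension.
\emph{Machine Learning}, 21:269--304, 1995.

\bibitem{FX19} H.~F\"uhr and J.~Xian.
Relevant sampling in finitely generated shift-invariant spaces.
\emph{J. Approx. Theory}, 240:1--15, 2019. arXiv:1410.4666.

\bibitem{Ko01} O.~Kovrijkine.
Some results related to the Logvinenko--Sereda theorem.
\emph{Proc. Amer. Math. Soc.}, 129:3037--3047, 2001.

\bibitem{KU26} D.~Krieg and M.~Ullrich.
Approximation of functions: optimal sampling and complexity.
arXiv:2602.02066, 2026.

\bibitem{La67} H.~J. Landau.
Necessary density conditions for sampling and interpolation of certain
entire functions. \emph{Acta Math.}, 117:37--52, 1967.

\bibitem{LSX21} Y.~Li, Q.~Sun, and J.~Xian.
Random sampling and reconstruction of concentrated signals in a reproducing
kernel space. \emph{Appl. Comput. Harmon. Anal.}, 54:273--302, 2021.
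arXiv:2006.09609.

\bibitem{MM10} B.~Matei and Y.~Meyer.
Simple quasicrystals are sets of stable sampling.
\emph{Complex Var. Elliptic Equ.}, 55:947--964, 2010.

\bibitem{OU08} A.~Olevskii and A.~Ulanovskii.
Universal sampling and interpolation of band-limited signals.
\emph{Geom. Funct. Anal.}, 18:1029--1052, 2008.

\bibitem{PS21} D.~Patel and S.~Sivananthan.
Random sampling of signals concentrated on compact set in localized
reproducing kernel subspace of $L^p(\bR^n)$. arXiv:2106.13470, 2021.

\bibitem{SU97} K.~Seip and A.~M. Ulanovskii.
The Beurling--Malliavin density of a random sequence.
\emph{Proc. Amer. Math. Soc.}, 125:1745--1749, 1997.

\bibitem{Sz98} A.-S. Sznitman.
\emph{Brownian Motion, Obstacles and Random Media}. Springer, Berlin, 1998.

\end{thebibliography}

\end{document}
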